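\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Stop}{\mathrm{Stop}}
\newcommand{\One}{\mathrm{One}}
\newcommand{\Sure}{\mathrm{Sure}}
\newcommand{\Run}{\operatorname{Run}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pmax}{\mathbb{P}^{\max}}
\newcommand{\Pmin}{\mathbb{P}^{\min}}

\title[One clock without initialisation]{Probabilistic Timed Automata with One Clock and Non-Initialised Clock-Dependent Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Timed automata, probabilistic model checking, theory of the reals}

\begin{document}

\begin{abstract}
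In a clock-dependent probabilistic timed automaton, transition probabilities are functions of the clock values. Sproston showed that reachability problems for such automata can be solved in polynomial time if there is one clock, the functions are affine, and an initialisation condition holds. We remove the initialisation condition and allow arbitrary polynomials. For all such one-clock automata, the optimal reachability probabilities are algebraic, the quantitative problems are decidable in exponential space, and the qualitative problems remain in polynomial time. The quantitative problems become PSPACE-hard, even with affine functions and no resets. With two clocks, quantitative reachability is undecidable. The main ingredient is a uniform bound on the number of pieces of the value function.
\end{abstract}

\maketitle

\section{Introduction}

Timed automata~\cite{AD94} model real-time constraints, Markov decision processes (MDPs) model the interplay of chance and control, and probabilistic timed automata~\cite{KNSS02} model both. In the last of these formalisms, the probabilities on an edge are constants. Sproston~\cite{Spr21a} introduced \emph{clock-dependent probabilistic timed automata} (cdPTAs), in which they are functions of the clocks. One can then express, for instance, that a task is more likely to succeed the longer it is worked on.

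The following example, adapted from~\cite{Spr21a}, shows the difficulty that this creates. There is one clock $x$, which is bounded by $1$ and never reset. The edge from location $\mathrm A$ leads to $\mathrm B$ with probability $x$, the edge from $\mathrm B$ leads to $\mathrm C$ with probability $1-x$, and the edge from $\mathrm C$ leads to the target with probability $1-x/2$. All remaining probability goes to a sink. Waiting helps in $\mathrm A$ and hurts afterwards, so the three choices of clock value cannot be made separately. The best scheduler leaves $\mathrm A$ at $x=1-1/\sqrt3$ and reaches the target with probability $\sqrt3/9$.

\emph{Quantitative} problems compare the maximum or minimum reachability probability with a threshold. \emph{Qualitative} problems ask whether some scheduler, or every scheduler, reaches the target with probability $0$, or with probability $1$. Quantitative reachability is undecidable for cdPTAs with three clocks, although bounds on the probabilities can be obtained from region graphs~\cite{Spr21a}. The work closest to ours is~\cite{Spr21b}. It solves both kinds of problem in polynomial time for cdPTAs that have one clock, have affine dependencies, and are \emph{initialised}, meaning that the clock must pass through an integer between any two edges with non-constant probabilities. Initialisation excludes the example above. Lifting each of these three restrictions is left open in~\cite{Spr21b}. A later paper~\cite{Spr24} uses parametric Markov chains to treat a one-clock subclass in which nondeterminism is resolved without memory. To our knowledge, decidability for general one-clock cdPTAs has remained open.

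We consider all one-clock cdPTAs (1c-cdPTAs) with polynomial dependencies, under arbitrary schedulers, and prove the following.
\begin{itemize}
\item The optimal reachability probabilities are algebraic, and the quantitative problems are in EXPSPACE (Theorem~\ref{thm:quant}).
\item The qualitative problems can be solved in polynomial time (Theorem~\ref{thm:qual}).
\item The quantitative problems are PSPACE-hard, even for affine dependencies and without resets (Theorem~\ref{thm:hard}). If no reset lies on a cycle, then approximating the optimal probabilities to a given number of bits is PSPACE-complete (Corollary~\ref{cor:approx} and Theorem~\ref{thm:hard}).
\item With two clocks and affine dependencies, quantitative reachability is undecidable (Theorem~\ref{thm:two}).
\end{itemize}
Thus decidability needs neither initialisation nor affine dependencies, but it does need the restriction to one clock. Unless $\mathrm{PTIME}=\mathrm{PSPACE}$, the polynomial bound of~\cite{Spr21b} extends to the qualitative problems only. We do not determine the exact complexity of the quantitative problems.

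Our method computes the value function by moving backwards along the clock axis, as is done for one-clock priced timed games~\cite{BLMR06,HIM13}. In those games the pieces of the value function are linear. Here they are rational functions, whose coefficients depend on all previously computed breakpoints and on the unknown values after a reset. It is therefore not evident that there are finitely many. We bound their number, independently of the unknown values, by showing that the vector of slopes changes direction a bounded number of times. Counting switchings by means of successive derivatives is an idea found in the work of Sussmann~\cite{Sus82}, and our Lemma~\ref{lem:narrow} is a perturbed relative of the Rolle theorem for curves of Khovanskii and Yakovenko~\cite{KY96}.

Section~\ref{sec:stop} proves this bound for stopping problems with a parameter, without reference to automata. Section~\ref{sec:model} defines 1c-cdPTAs. Section~\ref{sec:trans} translates them to stopping problems and derives the algorithms, and Section~\ref{sec:lower} contains the lower bounds.

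\section{Stopping Problems with a Parameter}\label{sec:stop}

\subsection{Preliminaries}
Vectors are compared coordinatewise, and $|\cdot|$ is the Euclidean norm. Polynomials are given as lists of all their coefficients, written in binary. We write $\poly$ for a quantity bounded by a fixed polynomial in the size of the input. An integer polynomial is \emph{small} if its degree and the bit length of its coefficients are $\poly$. We use the following standard facts; see~\cite{BPR06} for the first two.
\begin{enumerate}
\item[(F1)] Derivatives and factors of small univariate polynomials are small. So are determinants of matrices of such polynomials that have dimension $\poly$.
\item[(F2)] The real roots of non-zero small univariate polynomials have absolute value at most $2^{\poly}$, and distinct roots are at least $2^{-\poly}$ apart. They can be isolated and approximated in polynomial time. The value of a small polynomial at such a root is $0$ or has absolute value at least $2^{-\poly}$, and its sign can be found in polynomial time.
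\item[(F3)] Consider a prenex formula over the reals with a bounded number of quantifier alternations, $\poly$ variables, small polynomials and length $2^{\poly}$. An equivalent quantifier-free formula can be computed in time $2^{\poly}$~\cite{Ren92}.
\item[(F4)] The existential theory of the reals is in PSPACE~\cite{Can88}.
\end{enumerate}

\subsection{Stopping Problems and Sweeps}
A \emph{stopping problem} consists of a finite set $J$, a finite and possibly empty set of \emph{moves} for each $j\in J$, and a \emph{domain}. The domain is either an open interval $(a,b)$ or a single point $a=b$, where $a$ and $b$ are roots of non-zero small polynomials. A move is a vector $p(t)\in\mathbb Q[t]^J$ that, for $t$ in the domain, is a probability distribution whose support does not depend on $t$.

Fix $t$ in the domain and $z\in[0,1]^J$, and consider the following finite MDP. At $j$, the controller either stops and receives $z_j$, or chooses a move $p$ of $j$ and goes to an index drawn from $p(t)$. Never stopping yields $0$. Let $\Phi_t(z)$ be the vector of optimal expected payoffs.

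A \emph{policy} $\sigma$ selects a set $S_\sigma\subseteq J$ of indices at which to stop, and a move for each other index. Let $A_\sigma(t)_{jk}$ be the probability of stopping at $k$ when $\sigma$ is started from $j$. The matrix $A_\sigma(t)$ is substochastic, its rows in $S_\sigma$ are those of the identity, and its columns outside $S_\sigma$ vanish. By the theory of positive MDPs~\cite[Chapter~7]{Put94}, $\Phi_t(z)$ is the least vector $w\ge z$ such that $w_j\ge p(t)\cdot w$ for all $j$ and all moves $p$ of $j$. Moreover,
\begin{equation}\label{eq:phi}
\Phi_t(z)=\max_\sigma A_\sigma(t)z,
\end{equation}
and a single policy attains the maximum in all coordinates.

Since supports are constant, Cramer's rule and (F1) show that the entries of $A_\sigma(t)$ are quotients of small polynomials, with a common denominator $q_\sigma$ that has no zero in the domain. The entries are bounded on the domain. Hence, after cancelling common factors, $q_\sigma$ has no zero in $[a,b]$. By (F2) we then have $|q_\sigma|\ge2^{-\poly}$ on $[a,b]$, because the minimum of $|q_\sigma|$ is attained at $a$, at $b$, or at a root of $q_\sigma'$.

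We use~\eqref{eq:phi} to define $\Phi_t$ for all $t\in[a,b]$. The vector $\Phi_t(z)$ is $\Lambda$-Lipschitz in $t$ for some $\Lambda\le2^{\poly}$, and is $1$-Lipschitz in $z$, both for the maximum norm. By continuity, the following hold on all of $[a,b]$:
\[
z\le\Phi_t(z),\qquad z\le z'\Rightarrow\Phi_t(z)\le\Phi_t(z'),\qquad\Phi_t(\Phi_t(z))=\Phi_t(z).
\]

For $a\le t\le t'\le b$, we say that there is a \emph{step} from $(t,z)$ to $(t',z')$ if $\Phi_t(z)=z$, the function $s\mapsto\Phi_s(z)$ is nondecreasing on $[t,t']$, and $z'=\Phi_{t'}(z)$. A \emph{sweep} of length $m$ from $c\in[0,1]^J$ is a sequence $(t_0,z_0),\dots,(t_m,z_m)$ of pairs linked by steps, with $t_0=a$ and $z_0=\Phi_a(c)$. It is \emph{complete} if $t_m=b$. Its \emph{trajectory} is the function $V$ given by $V(t)=\Phi_t(z_i)$ on $[t_i,t_{i+1}]$. The trajectory is continuous and nondecreasing, and satisfies $\Phi_t(V(t))=V(t)$.

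\begin{prop}\label{prop:sweep}
From a stopping problem one can compute a number $B\le2^{\poly}$ such that, for every real vector $c\in[0,1]^J$, there is a complete sweep of length $B$ from $c$.
\end{prop}

\subsection{Bounding the Length of a Sweep}
To prove Proposition~\ref{prop:sweep}, we first show that a curve that behaves roughly like a polynomial has few changes of direction. To \emph{cut} an open interval is to remove finitely many points, and the remaining open intervals are the \emph{pieces}. A function $X$ from an interval to $\mathbb R^d$ is \emph{$\delta$-narrow} if it is identically zero, or if it has no zero and any two of its \emph{directions} $X(t)/|X(t)|$ are at distance at most $\delta$.

\begin{lem}\label{lem:narrow}
Let $I$ be an open interval of finite length $|I|$. Let $y_0,\dots,y_D$ be continuous, piecewise $C^1$ functions from its closure to $\mathbb R^d$, and let $y_{D+1}=0$. Suppose that, except at finitely many points,
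\[
|y_k'-y_{k+1}|\le K|y_0|\qquad(0\le k\le D).
\]
Let $0<\delta\le1$, $M=1+(D+1)K$ and $\delta_0=\delta(54M)^{-(D+1)}$. Then $I$ can be cut into at most $\bigl(4M(1+|I|)/\delta_0^2\bigr)^{D+1}$ pieces, on each of which $y_0$ is $\delta$-narrow.
\end{lem}

\begin{proof}
Put $Y_k=(y_0,\dots,y_k)$. Then
\begin{equation}\label{eq:Y}
|Y_k'-(0,\dots,0,y_{k+1})|\le M|Y_k|.
\end{equation}
Observe that if $|X'|\le H|X|$ on an interval, then by Gronwall's inequality $X$ is either identically zero or nowhere zero. In the latter case its direction moves at speed at most $H$. So $X$ is $\varepsilon$-narrow on every subinterval of length $\varepsilon/H$. In particular, $Y_D$ is $\delta_0$-narrow on pieces of length $\delta_0/M$.

Now let $k<D$, and suppose that $Y_{k+1}$ is $\varepsilon$-narrow on a piece, where $\delta_0\le\varepsilon\le(54M)^{-2}$. We cut this piece into at most $4M(1+|I|)/\delta_0^2$ pieces on which $X=Y_k$ is $54M\varepsilon$-narrow. Doing so for $k=D-1,\dots,0$ proves the lemma.

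We may assume that $Y_{k+1}$ has no zero on the piece. Let $w=(0,\dots,0,y_{k+1})$ and $\rho=|(X,w)|=|Y_{k+1}|$. There is a unit vector $(e_1,e_2)$ that stays within $\varepsilon$ of $(X,w)/\rho$.

Suppose first that $|e_1|\ge2\varepsilon$. Then $|X|\ge\varepsilon\rho\ge\varepsilon|w|$, so~\eqref{eq:Y} gives $|X'|\le(2M/\varepsilon)|X|$. Pieces of length $\varepsilon^2/(2M)$ suffice.

Suppose instead that $|e_1|<2\varepsilon$. Then $|X|\le3\varepsilon\rho$, and $|w-\rho e|\le3\varepsilon\rho$ for $e=e_2/|e_2|$. By~\eqref{eq:Y} we have $|X'-\rho e|\le\eta\rho$, where $\eta=6M\varepsilon<1/2$. Write $X=X^\perp+he$ with $X^\perp$ orthogonal to $e$. Then $h'\ge\rho/2>0$ and $|(X^\perp)'|\le2\eta h'$. Let $s$ minimise $|h|$ on the closure of the piece, and put $\tilde X(t)=X^\perp(s)+h(t)e$. Since $h$ is monotone,
\[
|X(t)-\tilde X(t)|\le2\eta|h(t)-h(s)|\le2\eta|h(t)|\le2\eta|X(t)|.
\]
Hence $X$ and $\tilde X$ have the same zeros, and elsewhere their directions differ by at most $4\eta$. The point $\tilde X$ moves strictly monotonically along a line. If the line contains the origin, then at most two pieces make the direction of $\tilde X$ constant. Otherwise the direction moves monotonically along an arc of length at most $\pi$, and $\pi/\eta+1$ pieces make $\tilde X$ $\eta$-narrow. On these pieces $X$ is $9\eta$-narrow, and $9\eta=54M\varepsilon$.
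\end{proof}

The idea of the proof of Proposition~\ref{prop:sweep} is as follows. The slopes of a trajectory are given by exponentially many polynomials, which lie in a space of polynomial dimension. Lemma~\ref{lem:narrow} fixes the relative sizes of the relevant polynomials on each piece. As long as only the comparatively tiny ones are in use, the dimension drops. Once a large one is used, some coordinate keeps increasing until the end of the piece, and no policy in use stops at that coordinate.

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
Assume $a<b$, the other case being trivial. We construct a sweep greedily, by always taking $t_{i+1}$ as large as possible. If $t_i<b$ then $t_{i+1}>t_i$. Indeed, each coordinate of $s\mapsto\Phi_s(z_i)$ is a maximum of finitely many rational functions, so it is monotone on a right neighbourhood of $t_i$, and it is never below its value at $t_i$. Consider the first $m$ steps, with $t_0<\dots<t_m\le b$, and let $V$ be their trajectory. It suffices to bound $m$ by $2^{\poly}$, because a complete sweep can be padded with steps of length zero.

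\smallskip\noindent\emph{Slopes.}
Define
\[
f_{\sigma,j}(t,z)=q_\sigma(t)^2\,(A_\sigma'(t)z)_j .
\]
This is a small polynomial, of degree at most some $D\le\poly$ in $t$. It is linear in $z$ and involves only the coordinates in $S_\sigma$.

We can cut $(a,t_m)$ at finitely many \emph{breakpoints}, including the $t_i$, so that on each piece a single policy attains the maximum in~\eqref{eq:phi}. Call the remaining times \emph{regular}, and let $\sigma(t)$ be the policy chosen for the piece containing $t$. On a piece in $[t_i,t_{i+1}]$ with policy $\sigma$ we have $V(t)=A_\sigma(t)z_i$, and $V(t)$ agrees with $z_i$ on $S_\sigma$. Thus, for regular $t$ and $\sigma=\sigma(t)$,
\begin{equation}\label{eq:slope}
V(t)=A_\sigma(t)V(t),\qquad V_j'(t)=q_\sigma(t)^{-2}f_{\sigma,j}(t,V(t)),\qquad V_j'(t)=0\text{ for }j\in S_\sigma .
\end{equation}

\emph{At a breakpoint, $V_j'$ can only jump upwards.} To see this, let $\sigma$ be the policy in use just before the breakpoint $\tau$. For $t\ge\tau$ we have $V(t)=\Phi_t(V(t))\ge A_\sigma(t)V(\tau)$, with equality at $t=\tau$. So the right derivative of $V$ at $\tau$ is at least $A_\sigma'(\tau)V(\tau)$, which is the left derivative.

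By (F1), (F2) and Cramer's rule, there is a number $\Gamma$ with $2\le\Gamma\le2^{\poly}$, independent of $c$, that has the following properties.
\begin{enumerate}
\item[(i)] The number of pairs $(\sigma,j)$, and the numbers $b-a$ and $|J|(D+1)$, are at most $\Gamma$.
\item[(ii)] On $[a,b]$ we have $\Gamma^{-1}\le q_\sigma^{-2}\le\Gamma$ and $|(q_\sigma^{-2})'|\le\Gamma$, and the coefficient vector of each linear form $z\mapsto\partial_t^kf_{\sigma,j}(t,z)$ has $\ell_1$-norm at most $\Gamma$.
\item[(iii)] If one of the polynomials $f_{\sigma,j}$ is a linear combination of a linearly independent family of such polynomials, then the vector of coefficients has $\ell_1$-norm at most $\Gamma$.
\end{enumerate}

\smallskip\noindent\emph{Rank.}
For an open interval $I\subseteq(a,t_m)$, with $t$ ranging over the regular times in $I$, let
\[
\Stop(I)=\bigcup_tS_{\sigma(t)},\qquad E(I)=\operatorname{span}_{\mathbb R}\{f_{\sigma(t),j}: t\in I,\ j\in\Stop(I)\}.
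\]
Both can only shrink when $I$ shrinks. The \emph{rank} of $I$ is $|\Stop(I)|+\dim E(I)$, which is at most $r=|J|(D+2)$. Call $I$ \emph{calm} if $V_j$ is constant on $I$ for all $j\in\Stop(I)$. By~\eqref{eq:slope}, $I$ is calm if $E(I)=\{0\}$.

A calm interval $I$ contains at most one of the times $t_i$. Indeed, if $t_i\in I$, then for regular $t>t_i$ in $I$ we have
\[
V(t)=A_{\sigma(t)}(t)V(t)=A_{\sigma(t)}(t)z_i\le\Phi_t(z_i)\le\Phi_t(V(t))=V(t).
\]
So $\Phi_t(z_i)=V(t)$ is nondecreasing up to $\sup I$, and the greedy choice gives $t_{i+1}\ge\sup I$.

We claim that there is $B_0\le2^{\poly}$ such that \emph{every interval that is not calm can be cut into at most $B_0$ pieces, each of which is calm or has smaller rank}. Given the claim, induction on the rank cuts $(a,t_m)$ into at most $B_0^r$ calm pieces. Then $m\le2B_0^r\le2^{\poly}$, as required.

\smallskip\noindent\emph{Proof of the claim.}
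Choose a basis $f_1,\dots,f_d$ of $E(I)$ from among its generators, so that $1\le d\le\Gamma$. Let
\[
y_k(t)=\bigl((\partial_t^kf_i)(t,V(t))\bigr)_{1\le i\le d}.
\]
Then $y_{D+1}=0$. By~\eqref{eq:slope}, (ii) and (iii), we have $|V_j'|\le\Gamma^2|y_0|$ on $I$ for every $j\in\Stop(I)$. The $f_i$ are linear in $z$ and involve only coordinates in $\Stop(I)$. Therefore
\[
|y_k'-y_{k+1}|=\bigl|\bigl((\partial_t^kf_i)(t,V'(t))\bigr)_i\bigr|\le\Gamma^4|y_0| .
\]
Apply Lemma~\ref{lem:narrow} with $\delta=\Gamma^{-9}$, and cut further so that all pieces have length at most $\delta$. This gives at most $2^{\poly}$ pieces. A piece on which $y_0=0$ is calm. It remains to cut each other piece $I'$ into at most two pieces of smaller rank than $I$.

For each pair $(\sigma,j)$ with $f_{\sigma,j}\in E(I)$, consider the continuous function
\[
\gamma_{\sigma,j}(t)=q_\sigma(t)^{-2}f_{\sigma,j}(t,V(t))/|y_0(t)|\qquad(t\in I').
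\]
By (iii), it equals $q_\sigma^{-2}$ times the inner product of the direction of $y_0$ with a fixed vector of norm at most $\Gamma$. Its range is thus an interval of length at most $2\Gamma^2\delta$. All these ranges together have length at most $2\Gamma^{-6}$, so some $\theta\in(0,\Gamma^{-4})$ lies in none of them.

Say that $j\in\Stop(I)$ is \emph{fast} at a regular time $t\in I'$ if the number $V_j'(t)/|y_0(t)|=\gamma_{\sigma(t),j}(t)$ exceeds $\theta$. No $\gamma_{\sigma,j}$ takes the value $\theta$, and $V_j'$ only jumps upwards. Hence an index that is fast remains fast until the end of $I'$. We can therefore cut $I'$ into an initial piece $I_1$, on which no index is fast, and a final piece $I_2$, throughout which some index $j$ is fast. Either piece may be empty.

On $I_2$ we have $V_j'>0$. So $j\notin\Stop(I_2)$ by~\eqref{eq:slope}, and $I_2$ has smaller rank than $I$.

Finally, let $f_{\sigma,j}$ be a generator of $E(I_1)$. At some time $\gamma_{\sigma,j}$ lies in $[0,\theta)$, so $|\gamma_{\sigma,j}|<\Gamma^{-4}$ throughout $I'$. Thus $|f_{\sigma,j}(t,V(t))|\le\Gamma^{-3}|y_0(t)|$ for all $t\in I'$. If these generators spanned $E(I)$, then (iii) would give $|f_i(t,V(t))|\le\Gamma^{-2}|y_0(t)|$ for all $i$. It would follow that $|y_0|\le\sqrt d\,\Gamma^{-2}|y_0|<|y_0|$, which is impossible. So $E(I_1)\ne E(I)$, and $I_1$ also has smaller rank than $I$.
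\end{proof}

\section{Clock-Dependent Probabilistic Timed Automata with One Clock}\label{sec:model}

We use the model of~\cite{Spr21b}. A \emph{1c-cdPTA} has a clock $x$, a finite set $L$ of locations, an invariant $x\le k$ or $x<k$ for each location, and a finite set of \emph{edges} $(l,g,\wp)$. Invariants hold at $x=0$. The guard $g$ is a conjunction of comparisons of $x$ with natural numbers, and all constants are written in binary. The edge is \emph{enabled} at a clock value $v$ if $v$ satisfies both $g$ and the invariant of $l$. In that case $\wp[v]$ is a distribution over \emph{outcomes}. An outcome is either $(\emptyset,l')$, which moves to $l'$, or $(\{x\},l')$, which also \emph{resets} the clock to $0$.

The semantics is an MDP whose states are the pairs $(l,v)$ such that $v$ satisfies the invariant of $l$. An action at $(l,v)$ consists of a value $v'\ge v$ and an edge from $l$ that is enabled at $v'$. An outcome is then drawn from $\wp[v']$, and the next state is $(l',v')$ or $(l',0)$ accordingly. As in~\cite{Spr21b}, every state is assumed to have an action, and outcomes of positive probability are assumed to respect the invariants.

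A \emph{scheduler} maps each finite path to a discrete distribution over the available actions. We let paths record outcomes. This adds information only when $v'=0$, and a scheduler could sample that information for itself, so it affects none of the problems below.

Fix an initial state $(l_0,0)$ and a set $F\subseteq L$ of targets. Let $\Pmax$ and $\Pmin$ be the supremum and infimum, over all schedulers, of the probability of reaching $F$. For a rational $\lambda$, the \emph{quantitative problems} ask whether $\Pmax\ge\lambda$, $\Pmax>\lambda$, $\Pmin\le\lambda$ or $\Pmin<\lambda$. The \emph{qualitative problems} $(\exists0)$, $(\forall0)$, $(\exists1)$ and $(\forall1)$ ask whether some, or every, scheduler reaches $F$ with probability $0$, or $1$. We delete the edges leaving $F$, so that a path ends when it reaches $F$.

\subsection{Polynomial Clock Dependencies}
We assume that, for each edge and each outcome $e$, the probability $\wp[v](e)$ is a polynomial in $v$ with rational coefficients wherever the edge is enabled. Piecewise polynomial functions with integer breakpoints can be expressed by using several edges. The automaton is \emph{affine} if all degrees are at most $1$. We make no initialisation assumption.

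Let $N$ be the largest constant in a guard or invariant. The \emph{critical values} are $0$, these constants, and the roots in $[0,N]$ of the non-zero polynomials on the edges. A \emph{cell} is a critical value or an open interval between consecutive critical values. There are polynomially many cells, and (F2) allows us to compute them in polynomial time. The enabled edges, and their supports, are constant on each cell.

\subsection{Traps}
A scheduler may be able to stay in a cell for ever, by approaching its right endpoint so quickly that the risks of leaving are summable. A similar phenomenon occurs in open interval Markov chains~\cite{Spr18}.

The \emph{trap} of a cell $C$ is the largest set $Z_C\subseteq L$ with the following property. Each $l\in Z_C$ has an edge, enabled in $C$, for which every outcome whose polynomial is positive at $\sup C$ has the form $(\emptyset,l')$ with $l'\in Z_C$. It is computed in polynomial time, by starting from $L$ and repeatedly removing a location that violates the condition.

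\begin{lem}\label{lem:trap}
Let $C$ be a cell.
\begin{enumerate}
\item[(a)] From a state in $Z_C\times C$, a scheduler can produce an infinite path without resets with probability arbitrarily close to $1$.
\item[(b)] Under any scheduler, almost every infinite path that, from some point on, stays in $L\times C$ without resets visits $Z_C\times C$ after that point.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the edges from the definition of $Z_C$. Take the $k$-th of them so close to $\sup C$ that it resets or leaves $Z_C$ with probability at most $\varepsilon2^{-k}$.

For (b), fix one of the countably many finite paths of the scheduler that end with a clock value $v\in C$. Each edge that is enabled in $C$ and leaves a location $l\notin Z_C$ has an outcome that is positive at $\sup C$ and that either resets the clock or leads to a location removed before $l$. The polynomial of this outcome has no root in $C$. So all these outcomes have probability at least some $\gamma>0$ on $[v,\sup C]$. Consequently, while the path remains in $(L\setminus Z_C)\times C$ without resets, it has conditional probability at least $\gamma^{|L|}$ of ending, resetting or leaving $C$ within the next $|L|$ transitions. It remains there for ever with probability $0$.
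\end{proof}

\section{Translation from 1c-cdPTAs to Stopping Problems}\label{sec:trans}

We first separate the resets from the rest of the automaton by a fixed point in finitely many unknowns. We then show that, for fixed values of the unknowns, the value function is given by one sweep per cell.

To treat both optimisation directions at once, fix $\kappa\in\{0,1\}$. Give payoff $1-\kappa$ to paths that reach $F$, and payoff $\kappa$ to infinite paths. Let $\Val(l,v)$ be the supremum of the expected payoff from $(l,v)$. Then $\Pmax=\Val(l_0,0)$ if $\kappa=0$, and $\Pmin=1-\Val(l_0,0)$ if $\kappa=1$. We define value functions on all of $L\times[0,N]$. Pairs with $l\in F$ have value $1-\kappa$, and other pairs that violate the invariant have value $0$.

\subsection{Eliminating Resets}
For $u\in[0,1]^L$, modify the MDP so that an outcome $(\{x\},l')$ ends the path with payoff $u_{l'}$. Let $W^u$ be the value function of the modified MDP, and put
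\[
H(u)=W^u(\cdot,0),\qquad u^*=\Val(\cdot,0).
\]
For $W\colon L\times[0,N]\to[0,1]$, let $(T_uW)(l,v)=1-\kappa$ if $l\in F$. Otherwise let
\[
(T_uW)(l,v)=\sup\sum_{l'\in L}\bigl(\wp[v'](\emptyset,l')\,W(l',v')+\wp[v'](\{x\},l')\,u_{l'}\bigr),
\]
where the supremum is over the actions at $(l,v)$, and $\sup\emptyset=0$. Put $TW=T_{W(\cdot,0)}W$. Conditioning on the first transition gives $\Val=T\Val$ and $W^u=T_uW^u$. In particular, $W^u(l,v)$ is nonincreasing in $v$.

\begin{lem}\label{lem:reset}
We have $\Val=W^{u^*}$. If $\kappa=0$, then $u^*$ is the least $u$ with $H(u)\le u$. If $\kappa=1$, then $u^*$ is the greatest $u$ with $H(u)\ge u$.
\end{lem}

\begin{proof}
If $\kappa=0$ and $TW\le W$, then $W$ is a supermartingale along the path under every scheduler, so $\Val\le W$. If $\kappa=1$ and $TW\ge W$, then a scheduler whose $k$-th action is within $\varepsilon2^{-k}$ of the supremum in $TW$ has expected payoff at least $W-\varepsilon$, so $\Val\ge W$. The same statements hold for $T_u$ and $W^u$.

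Let $\kappa=0$. From $T_{u^*}\Val=\Val$ we obtain $W^{u^*}\le\Val$, and hence $H(u^*)\le u^*$. If $H(u)\le u$, then $TW^u\le T_uW^u=W^u$. Therefore $\Val\le W^u$ and $u^*\le H(u)\le u$. Taking $u=u^*$ gives $\Val=W^{u^*}$. For $\kappa=1$, reverse all inequalities.
\end{proof}

\subsection{Correctness of the Translation}
With each cell $C$ we associate a stopping problem in the parameter $t=-v$, with domain $-C$. Its index set $J$ is the union of $L$ and a disjoint copy $\bar L$ of $L$. The moves of $l\in L$ are the edges from $l$ that are enabled in $C$. An outcome $(\emptyset,l')$ leads to $l'$, and an outcome $(\{x\},l')$ leads to the copy $\bar l'$. Indices in $\bar L$ have no moves.

Given $u$, we define the \emph{input} $c\in[0,1]^J$ of $C$ as follows. Let $c_{\bar l}=u_l$, and let $c_l$ be the supremum of $W^u(l,v)$ over all $v$ to the right of $C$. For the last cell $\{N\}$, let instead $c_l=1-\kappa$ if $l\in F$ and $c_l=0$ otherwise. Finally, if $\kappa=1$, raise $c_l$ to $1$ for all $l\in Z_C$.

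\begin{lem}\label{lem:cell}
Let $V$ be the trajectory of any complete sweep from the input of $C$. Then $W^u(l,v)=V_l(-v)$ for all $l\in L$ and $v\in C$.
\end{lem}

\begin{proof}
For $t\in-C$, let $w(t)=(W^u(\cdot,-t),u)$. The function $w$ is nondecreasing, and $w\ge c$ by the definition of $c$ and Lemma~\ref{lem:trap}(a). Since $W^u=T_uW^u$, we have $w_l(t)\ge p(t)\cdot w(t)$ for every move $p$ of $l$. So $\Phi_t(w(t))=w(t)$.

We first show that $w\ge V$. If $C$ is a point, then $w(a)\ge\Phi_a(c)=V(a)$. If $C$ is open, suppose that $w\ge z$ on $(t',b)$. For $t'<s\le t<b$ we then have
\[
w(t)\ge w(s)=\Phi_s(w(s))\ge\Phi_s(z).
\]
By continuity, $w(t)\ge\Phi_s(z)$ holds for $s=t'$ as well. Applying this to $(t',z)=(a,c)$, and then to $(t_0,z_0),(t_1,z_1),\dots$ in turn, gives $w\ge V$.

For the converse, start any scheduler of the modified MDP in $L\times C$. Follow it until the path ends, or the scheduler chooses a clock value to the right of $C$, or, when $\kappa=1$, the path visits $Z_C$. Until then $V_l(-v)$ is a supermartingale, because $V$ is nondecreasing and $\Phi_t(V(t))=V(t)$. When one of these events occurs, the expected payoff from then on is at most the corresponding coordinate of $c$, and $c\le V$. If none of them occurs, the payoff is $\kappa$. For $\kappa=0$ this contributes nothing, and for $\kappa=1$ it has probability $0$ by Lemma~\ref{lem:trap}(b). So the expected payoff from $(l,v)$ is at most $V_l(-v)$.
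\end{proof}

Since $V$ is continuous and nondecreasing, its final vector $V(b)$ is the input of the next cell to the left, before the coordinates in the trap of that cell are raised. Thus $H(u)$ is obtained by performing one complete sweep in each cell, from right to left.

\begin{exa}
Consider the automaton from the introduction, with $\kappa=0$. The input of the cell $(0,1)$ has $c_{\mathrm A}=c_{\mathrm B}=0$ and $c_{\mathrm C}=1/2$. The coordinates $\mathrm C$, $\mathrm B$ and $\mathrm A$ of $\Phi_{-v}(c)$ are $1-v/2$, $(1-v)(1-v/2)$ and $v(1-v)(1-v/2)$. As $v$ decreases from $1$, all three increase until $v=1-1/\sqrt3$, where the first step ends. A second step completes the sweep. During this step the coordinate $\mathrm A$ stays at $\sqrt3/9$, which corresponds to waiting in $\mathrm A$.
\end{exa}

\subsection{Quantitative Problems}

\begin{thm}\label{thm:quant}
For 1c-cdPTAs with polynomial clock dependencies, $\Pmax$ and $\Pmin$ are algebraic numbers, and the quantitative problems are in EXPSPACE.
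\end{thm}

\begin{proof}
For each cell, all the matrices $A_\sigma$ can be computed in exponential time. By~\eqref{eq:phi}, the relation $z'=\Phi_t(z)$ is expressed by a quantifier-free formula of exponential length with small polynomials. The endpoints of the cell are specified by polynomials and isolating intervals. The step relation is then expressed by a formula with polynomially many variables and a bounded number of quantifier alternations. By (F3), it has a quantifier-free equivalent that can be computed in exponential time.

Chain together $B$ copies of this formula for each cell, with $B$ as in Proposition~\ref{prop:sweep}. By that proposition, complete sweeps of length $B$ exist for every $u$. By Lemma~\ref{lem:cell}, any choice of such sweeps produces $H(u)$. We thus obtain, in exponential time, an existential formula that defines the graph of $H$.

Let $\kappa=0$. By Lemma~\ref{lem:reset}, $u^*_{l_0}\le\lambda$ holds if and only if there is $u\in[0,1]^L$ with $H(u)\le u$ and $u_{l_0}\le\lambda$. The same is true with $<\lambda$ in place of $\le\lambda$. For $\kappa=1$ the inequalities are reversed. These are existential sentences of exponential length, so by (F4) they and their negations can be decided in exponential space. Finally, $u^*_{l_0}$ is the minimum or maximum of a semialgebraic set defined over $\mathbb Q$, and is therefore algebraic.
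\end{proof}

Proposition~\ref{prop:sweep} also bounds the error made by discretising the clock. The \emph{location graph} has an arc from $l$ to $l'$ for each outcome $(X,l')$ with non-zero polynomial on an edge from $l$.

\begin{cor}\label{cor:approx}
If no resetting outcome lies on a cycle of the location graph, then $\Pmax$ and $\Pmin$ can be computed to within $2^{-k}$ in space polynomial in $k$ and the size of the automaton.
\end{cor}

\begin{proof}
In an open cell, a complete sweep gives $V(b)=\Phi_{t_B}\circ\dots\circ\Phi_{t_0}(c)$. Take a grid $s_0<\dots<s_M$ of rationals in $(a,b)$ that comes within $h$ of every point of $[a,b]$, and let $z=\Phi_{s_M}\circ\dots\circ\Phi_{s_0}(c)$. Then $z\le V(b)$, since $V$ is nondecreasing and $\Phi_s(V(s))=V(s)$. On the other hand, moving each $t_i$ to a nearest grid point changes the first composition by at most $(B+1)\Lambda h$. Removing repeated points leaves it unchanged, and inserting the other grid points can only increase it. So $z$ is within $(B+1)\Lambda h$ of $V(b)$.

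An exponentially small $h$ therefore suffices. We compute $z$ one grid point at a time, enumerating the policies and rounding to polynomially many bits. Errors only add up, because each $\Phi_s$ is $1$-Lipschitz. In a cell that is a point, we approximate~\eqref{eq:phi} directly. Hence $H$ is $1$-Lipschitz and can be approximated in polynomial space. Now $H(u)_l$ depends on $u_{l'}$ only if some path of the location graph from $l$ to $l'$ ends in a reset. By hypothesis this dependence is acyclic, so the $|L|$-th iterate of $H$ is constant. Its value is the fixed point $u^*$.
\end{proof}

\subsection{Qualitative Problems}
Three of the qualitative problems depend only on supports. The problem $(\forall1)$ is different, because it depends on the rates at which probabilities vanish at the endpoints of cells. We solve it by finding the states from which $F$ can be avoided with probability arbitrarily close to $1$.

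\begin{lem}\label{lem:one}
Let $\kappa=1$. The set of pairs $(l,v)$ with $\Val(l,v)=1$ is a union of sets $\{l\}\times C$, where $C$ is a cell, and it can be computed in polynomial time.
\end{lem}

\begin{proof}
Write $\One(z)$ for the set of coordinates of $z$ that equal $1$. In the stopping problem of a cell, for $t\in[a,b]$ and $X\subseteq J$, put $\Sure_t(X)=\One(\Phi_t(\mathbf 1_X))$. As the matrices in~\eqref{eq:phi} are substochastic,
\[
\One(\Phi_t(z))=\Sure_t(\One(z)).
\]
For $t$ in the domain, $\Sure_t$ is almost-sure reachability in a finite MDP. It therefore does not depend on $t$, and can be computed from the supports in polynomial time~\cite{BK08}. This deals with the cells that are points.

Now consider an open cell, and let $X_0=\One(z_0)=\Sure_a(\One(c))$. For $t\in(a,b)$, continuity gives
\[
X_0\subseteq\Sure_t(X_0)\subseteq\Sure_a(X_0)=X_0 .
\]
By induction along a complete sweep, $\One(V(t))=X_0$ for all $t\in(a,b)$, and $\One(V(b))=\Sure_b(X_0)$.

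The map $\Sure_a$ can be evaluated in polynomial time. By (F2), there is $g\ge2^{-\poly}$ such that each coordinate of each vector $A_\sigma(a)\mathbf 1_X$ is either $1$ or at most $1-g$. Choose a rational $t\in(a,b)$ of polynomial bit length with $\Lambda(t-a)\le g/3$, and compute $\Phi_t(\mathbf 1_X)$ by linear programming. Then $j\in\Sure_a(X)$ if and only if $\Phi_t(\mathbf 1_X)_j>1-g/2$. The map $\Sure_b$ is evaluated in the same way.

Passing through the cells from right to left, we see that the set where $W^u=1$ has the stated form, and can be computed in polynomial time from $\One(u)$ alone. In particular, $\One(H(u))=h(\One(u))$ for a monotone map $h$ that is computable in polynomial time. The set $\One(u^*)$ is a fixed point of $h$. If $X\subseteq h(X)$, then $\mathbf 1_X\le H(\mathbf 1_X)$, so $X\subseteq\One(u^*)$ by Lemma~\ref{lem:reset}. Thus $\One(u^*)$ is the greatest fixed point of $h$, and is found in at most $|L|$ iterations. Since $\Val=W^{u^*}$, the lemma follows.
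\end{proof}

\begin{thm}\label{thm:qual}
For 1c-cdPTAs with polynomial clock dependencies, the qualitative problems can be solved in polynomial time.
\end{thm}

\begin{proof}
Fix one clock value in each cell, and let $\mathcal M$ be the finite MDP obtained by allowing only these values. We identify its states with pairs $(l,C)$. Its size is polynomial, and its supports can be computed in polynomial time. A pair $(l,C)$ is reachable in $\mathcal M$ if and only if some state in $\{l\}\times C$ is reachable in the automaton.

Every scheduler of $\mathcal M$ is a scheduler of the automaton. Conversely, take a scheduler of the automaton. At each $(l,C)$, let a memoryless scheduler of $\mathcal M$ choose uniformly among the combinations of a cell and an edge that the given scheduler ever uses in $\{l\}\times C$. The two schedulers visit the same pairs $(l,C)$, so one reaches $F$ with probability $0$ exactly when the other does. If the given scheduler reaches $F$ almost surely, then under the new scheduler $F$ is reachable from every visited pair, and so is reached almost surely. Hence $(\exists0)$, $(\forall0)$ and $(\exists1)$ have the same answers as in $\mathcal M$, where they are solved by graph algorithms~\cite{BK08}.

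Let $\kappa=1$. We claim that $(\forall1)$ fails if and only if a state with $\Val=1$ is reachable. By Lemma~\ref{lem:one}, this can be tested in $\mathcal M$ in polynomial time. If such a state is reachable, then clearly $F$ can be avoided with positive probability.

Suppose that no such state is reachable, and fix a scheduler. An infinite path with finitely many resets eventually stays in one cell. By Lemma~\ref{lem:trap}, almost every such path visits a state with $\Val=1$. So almost every path that avoids $F$ has infinitely many resets. After each reset, the conditional probability of avoiding $F$ is at most the largest value of a reachable state $(l,0)$, which is less than $1$. By L\'evy's zero--one law, however, this conditional probability tends to $1$ along almost every path that avoids $F$. Hence $F$ is reached almost surely.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

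The automata in this section have a target and a sink, both absorbing. Under every scheduler, one of the two is reached almost surely. The minimum probability of reaching the sink is therefore $1-\Pmax$, so we only discuss $\Pmax$.

\subsection{One Clock}
We follow the plan used by Fearnley, Ibsen-Jensen and Savani for priced timed games~\cite{FIS20}: build value functions with exponentially many teeth, and store a truth assignment in the clock. Their construction has two opposing players. We have only a maximiser and chance, and compensate by using a concave parabola.

For a continuous function $f$ on $[0,N]$, let $(\Run f)(x)=\max_{x\le y\le N}f(y)$. A \emph{circuit} is a sequence of functions on $[0,N]$, each of one of the following forms:
\[
-x^2,\qquad\rho+\textstyle\sum_iw_if_i,\qquad\max_if_i,\qquad\Run f_1 .
\]
Here the $f_i$ are earlier functions of the sequence, $\rho$ is affine with rational coefficients, and the $w_i$ are non-negative rationals.

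\begin{lem}\label{lem:circuit}
Given $N$ and a circuit with last function $f$, one can construct in polynomial time a rational $c>0$ and an affine 1c-cdPTA such that $\Pmax=\frac12+c\,(\Run f)(0)$. The automaton has no resets, and no cycles other than the loops on the target and the sink.
\end{lem}

\begin{proof}
All invariants are $x\le N$ and all guards are trivial. Say that a location \emph{realises} $g$ with scale $c$ if its value at clock value $x$ is $\frac12+c\,g(x)$.

To realise $-x^2$, let $l'$ go to the target with probability $1-x/N$. Let $l$ go to $l'$ with probability $x/(2N)$, and to the target with probability $\frac12-x/(2N)$. In both cases the remaining probability goes to the sink. Waiting does not help, so $l$ has value $\frac12-x^2/(2N^2)$.

Suppose that locations $l_i$ realise $g_i$ with scales $c_i$. Given affine functions $\rho_k$ and weights $w_{ki}\ge0$, we can realise
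\begin{equation}\label{eq:gate}
\Run\max_k\Bigl(\rho_k+\sum_iw_{ki}g_i\Bigr)
\end{equation}
by a new location with one edge for each $k$. This edge goes to $l_i$ with probability $\pi_i=cw_{ki}/c_i$. It goes to the target and to the sink with probabilities $\frac12(1-\sum_i\pi_i)+c\rho_k(x)$ and $\frac12(1-\sum_i\pi_i)-c\rho_k(x)$. It suffices that $\sum_i\pi_i\le\frac12$ and $c|\rho_k|\le\frac14$, so we can take $c=2^{-\poly}\min_ic_i$, or $c=2^{-\poly}$ if there are no $l_i$.

Let $K\le2^{\poly}$ be a common Lipschitz constant of the functions in the circuit. For each of these functions $f$, the function $f-Kx$ is nonincreasing, and is therefore unchanged by $\Run$. We realise the functions $f-Kx$ in order. For the first three forms this is a direct application of~\eqref{eq:gate}, with the multiples of $x$ absorbed into the $\rho_k$. For $f=\Run f_1$, we realise $\Run((f_1-Kx)+Kx)$ and then subtract $Kx$. The same construction, applied to the last function $f$, realises $\Run f$.
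\end{proof}

\begin{thm}\label{thm:hard}
The quantitative problems are PSPACE-hard for affine 1c-cdPTAs without resets. This remains true under the promise that the optimal probability differs from the threshold by at least $2^{-k}$, where $k$ is given in unary.
\end{thm}

\begin{proof}
Take a quantified Boolean formula with variables $\beta_1,\dots,\beta_n$, quantified in this order, whose matrix is a conjunction of $m$ non-empty clauses. Let $R$ be the least power of two with $R\ge2^{n+5}m$, and put $N=R^n$ and $r_j=R^{n-j}$.

For a power of two $r\le N$ and $\beta\in\{0,1\}$, define
\[
\Delta_{r,\beta}(x)=-\dist(x,\beta r+2r\mathbb Z)^2 .
\]
These functions are computed by a circuit of polynomial size. Indeed, on $[0,N]$ we have $\Delta_{N,0}=-x^2$ and $\Delta_{N,1}=-x^2+2Nx-N^2$, and
\[
\Delta_{r/2,0}=\max(\Delta_{r,0},\Delta_{r,1}),\qquad\Delta_{r/2,1}=\tfrac12(\Delta_{r,0}+\Delta_{r,1})+\tfrac14r^2 .
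\]

Represent the literal ``$\beta_j=\beta$'' by the function $\Delta_{r_j,\beta}/r_j^2$. Let $\psi$ be the average, over the clauses, of the maximum of the functions representing the literals of the clause. Then $\psi$ is $2$-Lipschitz and takes values in $[-1,0]$.

For an assignment, put $x_j=\sum_{i\le j}\beta_ir_i$, with $x_0=0$. Modulo $2r_j$, the number $x_n$ lies between $\beta_jr_j$ and $\beta_jr_j+2r_j/R$. So at $x_n$ the function of a true literal is within $4/R$ of $0$, and that of a false literal is within $4/R$ of $-1$.

Let $\mathrm{op}_j$ denote the maximum over $\beta_j\in\{0,1\}$ if $\beta_j$ is existential, and the average if it is universal. Put $g_{n+1}=\psi(x_n)$ and $g_j=\mathrm{op}_j\,g_{j+1}$, so that $g_j$ depends on $\beta_1,\dots,\beta_{j-1}$. If the formula is true, then $g_1\ge-4/R$. If it is false, then $g_1\le-2^{-n}/m+4/R\le-28/R$.

With $M=20N$, extend the circuit by
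\[
G_{n+1}=\psi-2x,\qquad G_j=\mathrm{op}_j\bigl(2\beta_jr_j+\Run(G_{j+1}+M\Delta_{r_j,\beta_j})\bigr)\qquad(1\le j\le n).
\]
All the $G_j$ are nonincreasing and at most $2N$. We show by downward induction that, for $1\le j\le n$ and all $\beta_1,\dots,\beta_{j-1}$,
\[
G_j(x_{j-1})\ge g_j-2x_{j-1},\qquad G_j(y)\le g_j-2x_{j-1}+4/M\quad\text{for }y\ge x_{j-1}-\tfrac12 .
\]
The lower bound, which is an equality for $j=n+1$, follows by evaluating the argument of $\Run$ at $x_j$, where $\Delta_{r_j,\beta_j}$ vanishes. For the upper bound, it suffices to show that
\[
G_{j+1}(y)+M\Delta_{r_j,\beta_j}(y)\le g_{j+1}-2x_j+4/M\qquad\text{for }y\ge x_{j-1}-\tfrac12 .
\]
There are three cases.
\begin{itemize}
\item Let $y<x_j-\frac12$. Since $x_j-2r_j\le x_{j-1}-1$, the point $y$ is at distance at least $\frac12$ from $\beta_jr_j+2r_j\mathbb Z$. The left side is then at most $2N-M/4=-3N$, while the right side is at least $-1-2N$.
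\item Let $y\ge x_j-\frac12$ and $j<n$. The inequality follows from the induction hypothesis.
\item Let $y\ge x_n-\frac12$ and $j=n$. For $y\ge x_n$ it follows from the monotonicity of $G_{n+1}$. For $y=x_n-d$ with $0<d\le\frac12$, the left side is at most $G_{n+1}(x_n)+4d-Md^2\le G_{n+1}(x_n)+4/M$.
\end{itemize}

Hence $g_1\le G_1(0)\le g_1+1/R$. Apply Lemma~\ref{lem:circuit} to $G_1=\Run G_1$, and take $\lambda=\frac12-16c/R$. Then $\Pmax\ge\lambda+11c/R$ if the formula is true, and $\Pmax\le\lambda-11c/R$ if it is false.
\end{proof}

\subsection{Two Clocks}
In a cdPTA with two clocks $x$ and $y$~\cite{Spr21a}, guards and invariants constrain both clocks, and an outcome may reset any subset of them. We use only probabilities that are affine functions of $(x,y)$.

Like the three-clock proof of~\cite{Spr21a}, our reduction simulates a two-counter machine and penalises inexact simulation. We use the classical encoding of both counters by one number, and enforce the absence of delays by a slope in the probabilities, which needs no further clock. For weighted timed games, the corresponding step from three clocks to two was taken in~\cite{GOV25}.

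\begin{thm}\label{thm:two}
It is undecidable whether $\Pmax\ge\frac12$ for an affine cdPTA with two clocks.
\end{thm}

\begin{proof}
We first define an auxiliary process, with configurations $(q,a)$, where $q$ is a control state and $a\in[0,1]$. Each control state has finitely many \emph{options} $(e,Q)$, where $e(a,a')$ is affine and $Q$ is a non-empty set of control states. In one round, the controller picks an option and a number $a'\in[0,1]$, and incurs the \emph{error} $e(a,a')$. The process then moves to $(q',a')$, with $q'$ drawn uniformly from $Q$.

Given a deterministic two-counter machine, encode the counter values $k_1,k_2$ by $a=\pi_1^{-k_1}\pi_2^{-k_2}$, where $\pi_1=2$ and $\pi_2=3$. The process starts at the first instruction with $a=1$, and has the following options.
\begin{itemize}
\item An instruction that increments counter $i$ and goes to $q'$ has the option $(a'-a/\pi_i,\{q'\})$.
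\item An instruction that goes to $q'$ if counter $i$ is zero, and otherwise decrements it and goes to $q''$, has the options $(a'-a,\{q',\mathsf{zero}_i\})$ and $(a'-\pi_ia,\{q'',\mathsf{valid}\})$.
\item The state $\mathsf{zero}_i$ has the options $(a'-\pi_{3-i}a,\{\mathsf{zero}_i\})$ and $(1-a,\{\mathsf{ok}\})$.
\item The state $\mathsf{valid}$ has the options $(a'-2a,\{\mathsf{valid}\})$, $(a'-3a,\{\mathsf{valid}\})$ and $(1-a,\{\mathsf{ok}\})$.
\item The state $\mathsf{ok}$ has the option $(0,\{\mathsf{ok}\})$, and the halting state has the option $(1,\{\mathsf{halt}\})$.
\end{itemize}
From $(\mathsf{zero}_i,a)$ with $a>0$, errors can be avoided for ever if $a$ encodes counter values with $k_i=0$. From $(\mathsf{valid},a)$ with $a>0$, they can be avoided if $a$ encodes any counter values. In the remaining cases, a non-zero error is forced within a number of rounds that depends only on $a$, because $a$ must at least double in each round and cannot exceed $1$.

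Let $e_k$ be the error in round $k$, and let $\ell$ be the infimum of $\mathbb E\sum_{k\ge0}2^{-k}e_k^2$ over all strategies. If the machine does not halt, then faithful simulation gives $\ell=0$. If it halts, then an error-free strategy must either follow the finite computation to the halting state or choose a wrong option at one of its zero tests. So there is $n$ such that every strategy incurs a non-zero error on some branch within $n$ rounds. The deterministic strategies for $n$ rounds form a compact set, on which the expected loss is continuous and positive. Randomisation does not help over a finite horizon, so $\ell>0$.

We now construct the automaton. Each control state $q$ has a location $(q,x)$ with invariant $x\le2\wedge y\le1$, which is entered with $x=a$ and $y=0$. It also has a symmetric location $(q,y)$, with the roles of the clocks exchanged. An initial edge with guard $x=1$ resets $y$ and enters the location of the first instruction. All other guards are equal to the invariant of their source.

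After a delay $a'$ in $(q,x)$, we have $y=a'$ and $x-y=a$. So the error of an option is an affine function $e=e(x-y,y)$ of the clocks. It satisfies $|e|\le6$ under the invariant, and it grows at rate $0$ or $1$ during a delay. The edge for the option $(e,Q)$ behaves as follows.
\begin{itemize}
\item For each $q'\in Q$, with probability $1/(2|Q|)$ it resets $x$ and enters $(q',y)$.
\item With probabilities $(6\pm e)/48$ it enters two fresh locations $l^\pm$, without a reset.
\item It enters the target with probability $\frac18+\frac y{64}$ and the sink with probability $\frac18-\frac y{64}$.
\end{itemize}
The location $l^\pm$ has the same invariant as $(q,x)$. Its only edge leads to the target with probability $\frac12+(\mp e-y)/16$, and otherwise to the sink. This probability does not increase during a delay, so it is optimal to leave $l^\pm$ at once. The outcomes that end the simulation then contribute
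\[
\frac{6+e}{48}\Bigl(\frac12-\frac{e+y}{16}\Bigr)+\frac{6-e}{48}\Bigl(\frac12+\frac{e-y}{16}\Bigr)+\frac18+\frac y{64}=\frac14-\frac{e^2}{384}
\]
to the probability of reaching the target. Round $k$ is reached with probability $2^{-k}$, so $\Pmax=\frac12-\ell/384$. Therefore $\Pmax\ge\frac12$ if and only if the machine does not halt.
\end{proof}

\section{Conclusion}
We have shown that reachability problems are decidable for all one-clock cdPTAs with polynomial dependencies, and that quantitative reachability is undecidable with two clocks. Removing initialisation costs nothing for the qualitative problems, which stay in polynomial time. It makes the quantitative problems PSPACE-hard.

The exact complexity of the quantitative problems remains open, between PSPACE-hardness and membership in EXPSPACE. For approximation the bounds match when no reset lies on a cycle. The proof of Corollary~\ref{cor:approx} does not extend to the general case, because a small error in $H$ need not give a small error in its fixed point. For two clocks, our reduction concerns the non-strict comparisons with the threshold, and does not address the strict ones or the qualitative problems. Finally, as in~\cite{Spr21b}, we have not required time to diverge, and the effect of this requirement could be studied next.

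\end{document}
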